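\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\Sp}{\mathbb{S}_+}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Pol}[2]{\mathrm{P}_{\mathrm{#1}}^{#2}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\sxc}{sxc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\sg}{sg}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}

\begin{document}

\begin{center}
\textbf{The Smallest Characterizations of Order Polytopes}

\medskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small
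Five classical models of binary choice are based on linear orders, strict weak orders, semiorders, interval orders and partial orders. The predictions of each model form a convex polytope. We determine, up to a constant factor in the exponent, the size of a smallest characterization of each polytope by linear or semidefinite constraints, auxiliary variables being allowed. For linear, strict weak and interval orders on $n$ elements, the linear size was known to be $2^{\Theta(n)}$. We settle the two remaining cases. For semiorders the size is $2^{\Theta(n\log\log n)}$, strictly between the two bounds left by Davis-Stober, Doignon, Fiorini, Glineur and Regenwetter. For partial orders it is $2^{\Theta(n^2)}$, exponential in the dimension of the polytope. When a small fixed error on each probability is tolerated, the size for semiorders drops to $2^{\Theta(n)}$, while the size for partial orders remains $2^{\Theta(n^2)}$. No complexity hypothesis is used.
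\end{quotation}

\noindent\textbf{Keywords:} order polytope, \ semiorder, \ partial order, \ extended formulation, \ semidefinite lift.

\noindent\textbf{MSC Classification:} 06A07, \ 52B12, \ 90C22, \ 91E99.

\section{Introduction}

A subject who repeatedly chooses between two alternatives need not always give the same answer. A mixture model explains this by assuming that each answer comes from an order relation, drawn at random among the relations of a prescribed type (Block and Marschak, 1960; Regenwetter and Marley, 2001). To confront such a model with data, one has to decide whether a vector of choice probabilities lies in the convex hull of the characteristic vectors of these relations. Hence the long search for usable characterizations of the five \textsl{order polytopes}.

Doignon and Rexhep (2016) classify the facet-defining inequalities with coefficients in $\{-1,0,1\}$ for three of the five polytopes. Their aim is to compare the difficulty of the five characterization problems, and they point out that NP-hardness speaks against any short complete description. A characterization, however, need not list facets. It may use auxiliary variables, as does the description of the linear ordering polytope that results from the theorem of Falmagne (1978). It may use semidefinite constraints, and for empirical work it may even be slightly inaccurate. We ask how small a characterization can be when these freedoms are granted.

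We answer the question for all five models (Theorems~\ref{th_exact} and~\ref{th_approx}). They fall into three classes, of sizes
\[
2^{\Theta(n)},\qquad 2^{\Theta(n\log\log n)},\qquad 2^{\Theta(n^2)}.
\]
The first class consists of the linear, strict weak and interval orders, for which the linear size was known. The semiorders alone form the second class. They are thus strictly harder to characterize than both the strict weak orders, which they generalize, and the interval orders, which generalize them. The partial orders form the third class: up to a constant in the exponent, nothing improves on the list of all vertices, even approximately.

Section~\ref{s_results} states the results and relates them to earlier work. Sections~\ref{s_pattern} and~\ref{s_general} establish a general condition which forces large characterizations. We apply it to partial orders in Section~\ref{s_po}. Sections~\ref{s_so_up} and~\ref{s_so_low} contain the upper and lower bounds for semiorders, and Section~\ref{s_lo} covers the other three types.

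Two problems remain for further research. The first is to find the constants in the exponents; those in our lower bounds are very small, and the bounds have only asymptotic content. The second is to describe the transition between the exact and approximate sizes for semiorders when the error tends to $0$ with $n$.

\section{Background: Order Polytopes and their Lifts}

Logarithms are in base $2$. Let $[n]=\{1,\dots,n\}$, and let $A_n$ be the set of ordered pairs of distinct elements of $[n]$. A \textsl{partial order} $\prec$ is an irreflexive, transitive relation. It is a \textsl{linear order} if any two distinct elements are comparable. It is a \textsl{strict weak order}, a \textsl{semiorder} or an \textsl{interval order} if there are real functions $f$ and $g\ge f$ such that $i\prec j$ is equivalent to, respectively,
\[
f(i)<f(j),\qquad f(i)+1<f(j),\qquad g(i)<f(j).
\]
The convex hulls in $\R^{A_n}$ of the characteristic vectors of the orders of each type are
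\[
\Pol{LO}{n}\subseteq\Pol{SWO}{n}\subseteq\Pol{SO}{n}\subseteq\Pol{IO}{n}\subseteq\Pol{PO}{n}.
\]

Write $\Sp^r$ for the cone of real, symmetric, positive semidefinite $r\times r$ matrices. A convex set has a \textsl{linear lift} (or extended formulation) of \textsl{size} $r$ if it is an affine image of an affine section of $\R_+^r$. Thus $r$ counts the inequalities. It has a \textsl{semidefinite lift} of size $r$ if it is an affine image of an affine section of $\Sp^r$.

For $\eps\ge0$, an \textsl{$\eps$-approximation} of a polytope $P\subseteq\R^{A_n}$ is a convex set $K$ such that
\[
P\subseteq K\subseteq P+[-\eps,\eps]^{A_n}.
\]
So $K$ accepts all predictions of the model, and it accepts only vectors that are within $\eps$ of a prediction in each coordinate. We denote by $\xc_\eps(P)$ and $\sxc_\eps(P)$ the least sizes of a linear and of a semidefinite lift of an $\eps$-approximation of $P$. For $\eps=0$ we omit the index; these are the usual linear and semidefinite \textsl{extension complexities}. Diagonal matrices show that $\sxc_\eps\le\xc_\eps$. For each type of order, both quantities are nondecreasing in $n$, because deleting the coordinates that involve $n+1$ maps the polytope on $[n+1]$ onto the polytope on $[n]$.

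We need two standard facts. First, label the arcs of an acyclic network with vectors. The convex hull of the sums of labels along source--sink paths is a linear image of the polytope of unit flows. Hence it has a linear lift whose size is the number of arcs. The second fact is the easy half of the factorization theorem (Yannakakis, 1991; Gouveia, Parrilo and Thomas, 2013; Fiorini et al., 2015).

\begin{lemm}\label{l_fact}
Suppose $K$ has a semidefinite lift of size $r$. Let $x^i$ be points of $K$ and $f_j$ affine functions that are nonnegative on $K$. Then $f_j(x^i)=\tr(G_iB_j)$ for some matrices $G_i,B_j$ in $\Sp^{r+1}$.
\end{lemm}

\begin{proof}
After passing to a face of the cone, we may assume that the section contains a positive definite matrix. By semidefinite duality, the pullback of $f_j$ to the section equals $X\mapsto\tr(XB'_j)+b_j$ with $B'_j\succeq0$ and $b_j\ge0$. Take $B_j=B'_j\oplus b_j$ and $G_i=X_i\oplus1$, where $X_i$ is a preimage of $x^i$.
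\end{proof}

\section{The Sizes of the Smallest Characterizations}\label{s_results}

The closest earlier work is that of Davis-Stober, Doignon, Fiorini, Glineur and Regenwetter (2018). They construct network flow lifts of size $2^{O(n)}$ for $\Pol{LO}{n}$, $\Pol{SWO}{n}$ and $\Pol{IO}{n}$, and of size $2^{\Theta(n\log n)}$ for $\Pol{SO}{n}$. They also derive the lower bound $(3/2)^{\lfloor n/2\rfloor}$ on linear lifts from results of Maksimenko (2017), Fiorini et al.\ (2015) and Kaibel and Weltge (2015). In their Section~7 they leave open the gap between $2^{\Omega(n)}$ and $2^{O(n\log n)}$ for semiorders.

Fiorini (2003) studies which polytopes occur as faces of partial order polytopes. Since $\Pol{LO}{n}$ is a face of $\Pol{PO}{n}$, we have $\xc(\Pol{PO}{n})\ge2^{\Omega(n)}$. The number of vertices gives $\xc(\Pol{PO}{n})\le2^{O(n^2)}$. We know of no better earlier bounds.

\begin{theo}\label{th_exact}
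Both $\xc(P)$ and $\sxc(P)$ are
\begin{enumerate}[\quad\rm 1.]
\item $2^{\Theta(n^2)}$ for $P=\Pol{PO}{n}$;
\item $2^{\Theta(n\log\log n)}$ for $P=\Pol{SO}{n}$;
\item $2^{\Theta(n)}$ for $P=\Pol{LO}{n}$, $\Pol{SWO}{n}$ and $\Pol{IO}{n}$.
\end{enumerate}
\end{theo}

\begin{theo}\label{th_approx}
There is an absolute constant $\eps_0>0$ such that, for each fixed $\eps$ in $(0,\eps_0]$, both $\xc_\eps(P)$ and $\sxc_\eps(P)$ are $2^{\Theta(n^2)}$ for $P=\Pol{PO}{n}$, and $2^{\Theta(n)}$ for each of the other four polytopes.
\end{theo}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
Orders & Earlier, for $\xc$ & $\xc$ and $\sxc$ & $\xc_\eps$ and $\sxc_\eps$\\ \hline
LO, SWO, IO & $2^{\Theta(n)}$ & $2^{\Theta(n)}$ & $2^{\Theta(n)}$\\
SO & $2^{\Omega(n)}$, $2^{O(n\log n)}$ & $2^{\Theta(n\log\log n)}$ & $2^{\Theta(n)}$\\
PO & $2^{\Omega(n)}$, $2^{O(n^2)}$ & $2^{\Theta(n^2)}$ & $2^{\Theta(n^2)}$
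\end{tabular}
\caption{Sizes of the smallest lifts, for small fixed $\eps>0$.}
\end{table}

Our lower bounds follow the scheme of Lee, Raghavendra and Steurer (2015), who convert lower bounds on sum-of-squares degree into lower bounds on all semidefinite lifts. Kothari and Lin (2026) recently obtained in this way the bound $2^{\Omega(N/\log^2N)}$ for approximating constraint satisfaction problems in $N$ variables. The preprint arXiv:2612.35578 reaches $2^{\Omega(N)}$, in particular for approximating stable sets in graphs of bounded degree. The bounds $2^{\Omega(n)}$ in our theorems follow from results of that kind by a classical reduction. We claim no novelty for them, nor for the phenomenon expressed in Proposition~\ref{p_pattern}, of which we give a short proof in the form we need.

The new parts are the two bounds beyond $2^{O(n)}$ and the lifts of the semiorder polytope. The usual reductions spend at least one element on each Boolean variable. Here $n$ elements must carry $n\log\log n$ or $n^2$ variables, with no logarithmic loss. We achieve this with hard instances whose variables are arranged in a grid, and which remain hard when every negation is accompanied by a transposition of the grid.

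\section{A Lower Bound for Pattern Matrices}\label{s_pattern}

In this section $\|\cdot\|$ is the Frobenius norm, and $\E$ refers to uniform distributions. For $z\in\{\pm1\}^m$ and $T\subseteq[m]$, let $z_T=\prod_{i\in T}z_i$. For $\xi\in\{\pm1\}^{m\times h}$ and $y\in[h]^m$, let $\xi[y]=(\xi_{1,y_1},\dots,\xi_{m,y_m})$.

\begin{prop}\label{p_pattern}
Let $\gamma,\delta>0$, let $h\ge6^{4/\delta}$ be an integer, and let $F:\{\pm1\}^m\to[0,1]$. Suppose that a linear functional $\pE$ on the functions on $\{\pm1\}^m$ satisfies
\[
|\pE z_T|\le1\ \text{ for all }T,\qquad \pE g^2\ge0\ \text{ if }\deg g\le\delta m,\qquad \pE F\le-\gamma.
\]
If $F(\xi[y])=\tr(G(\xi)B(y))$ for all $\xi$ and $y$, with $G(\xi),B(y)\in\Sp^r$, then $r\ge\gamma2^m/6$.
\end{prop}

We first treat a single row of $\xi$. Put $\theta=h^{1/4}$. For $z=\pm1$, let $D(z)$ be the $2s\times s$ matrix with upper block $I$ and lower block $z\theta^{-1}I$.

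\begin{lemm}\label{l_step}
For any $G:\{\pm1\}^h\to\Sp^s$ there are $G'_1,\dots,G'_h$ in $\Sp^{2s}$ with
\[
\E[G(\xi)\mid\xi_u=z]=D(z)^\top G'_uD(z)\quad\text{for all }u,z,\qquad
\E_u\|G'_u\|^2\le\tfrac54\,\E\|G(\xi)\|^2.
\]
\end{lemm}

\begin{proof}
Let $\bar G=\E G$ and $\hat G_u=\E[\xi_uG]$. The two conditional expectations are the positive semidefinite matrices $\bar G\pm\hat G_u$. Write their positive semidefinite square roots as $U\pm V$. Then
\[
U^2+V^2=\bar G,\qquad UV+VU=\hat G_u.
\]
Set $G'_u=(U\ \ \theta V)^\top(U\ \ \theta V)$. The required identity holds because $(U\ \ \theta V)D(z)=U+zV$.

From $0\preceq U^2\preceq\bar G$ we get $\|U^2\|\le\|\bar G\|$. Take an orthonormal basis in which $V$ is diagonal, with entries $v_i$. As $U\pm V\succeq0$, we have $U_{ii}\ge|v_i|$, so $|(\hat G_u)_{ii}|=2|v_i|U_{ii}\ge2v_i^2$. Thus $\|V^2\|\le\frac12\|\hat G_u\|$, and
\[
\|G'_u\|^2=\|U^2+\theta^2V^2\|^2\le\Bigl(\|\bar G\|+\tfrac{\sqrt h}{2}\|\hat G_u\|\Bigr)^2\le\tfrac54\bigl(\|\bar G\|^2+h\|\hat G_u\|^2\bigr).
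\]
Average over $u$ and apply Bessel's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_pattern}]
By restricting to the range of $\E B(y)$ and changing the basis, we may assume $\E B(y)=I$. Then $\E\tr B(y)=r$ and $\|G(\xi)\|\le\tr G(\xi)=\E_yF(\xi[y])\le1$.

Apply Lemma~\ref{l_step} to the first row of $\xi$, separately for each value of the other rows. For each $y_1$ we obtain a function of the other rows with values in $\Sp^{2r}$. Apply the lemma to its dependence on the second row, and so on. The matrices $D(z)$ do not depend on $\xi$, so they commute with the later conditional expectations. After $m$ steps we have matrices $G_y\in\Sp^{2^mr}$, with $r\times r$ blocks $G_y[T,T']$ indexed by subsets of $[m]$, such that $\E_y\|G_y\|^2\le(5/4)^m$ and
\[
\E\bigl[G(\xi)\bigm|\xi[y]=z\bigr]=\sum_{T,T'}\theta^{-|T|-|T'|}z_Tz_{T'}\,G_y[T,T'].
\]
By Markov's inequality, some $y$ satisfies both $\|G_y\|^2\le3(5/4)^m$ and $\tr B(y)\le3r$. For this $y$, the numbers $H_{T,T'}=\tr(G_y[T,T']B(y))$ form a positive semidefinite matrix, and
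\[
F(z)=\sum_{T,T'}\theta^{-|T|-|T'|}H_{T,T'}\,z_Tz_{T'}.
\]
The terms with $|T|,|T'|\le\delta m$ add up to a sum of squares of polynomials of degree at most $\delta m$, on which $\pE$ is nonnegative. In every other term, $\theta^{-|T|-|T'|}\le6^{-m}$. By the Cauchy--Schwarz inequality,
\[
\gamma\le6^{-m}\sum_{T,T'}|H_{T,T'}|\le6^{-m}\,2^m\,\|G_y\|\,\|B(y)\|\le6r\,2^{-m}.\qedhere
\]
\end{proof}

\section{A General Condition Forcing Large Lifts}\label{s_general}

We fix the absolute constants
\[
k=68,\qquad\rho=2^{-k},\qquad C=64k/\rho^2.
\]
Next, $\lambda$ is a power of $1/2$ with $4e^{137}C^{18}\lambda\le1/100$. In particular $C\lambda\le1$ and $k\lambda\le\rho/4$. Finally,
\[
d=\lambda^{-4},\qquad\delta=\lambda/16,\qquad h=6^{4/\delta},\qquad\nu=(2d^2h)^k.
\]

For all large $p$ there are $16$ permutations of $[p]$ whose averaging operator has norm at most $1/2$ on the functions of mean zero. Indeed, by the theorem of Friedman (2008), the $16$-regular graph generated by eight random permutations has, with probability tending to $1$, all nontrivial eigenvalues at most $2\sqrt{15}+0.1<8$ in absolute value. Taking all products of length $\log(1/\lambda)$, we obtain a list of $d$ permutations $\alpha$ for which this norm is at most $\lambda$.

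From now on $p$ and $q$ exceed a suitable absolute constant. Fix such lists of permutations $\alpha$ of $[p]$ and $\beta$ of $[q]$. Put $\Omega=[p]\times[q]$ and $N=pq$. We assume $\lambda N\ge2$. Let $\Phi$ be the list of the $d^2$ permutations $(a,b)\mapsto(\alpha a,\beta b)$ of $\Omega$. The operator
\[
\Pi g=d^{-2}\sum_{\varphi\in\Phi}g\circ\varphi
\]
is a tensor product. It therefore fixes the constants, preserves the functions of mean zero, and has norm at most $\lambda$ on them.

Let $\tau$ be an \emph{arbitrary} permutation of $\Omega$. Consider variables $z_{t,\omega}\in\{\pm1\}$, for $t\in[k]$ and $\omega\in\Omega$. We call $t$ the \textsl{track} and $\omega$ the \textsl{cell} of the variable. A literal is true when its value is $+1$, and a conjunction is identified with its $0/1$ truth value. A conjunction is \textsl{centered at} $\omega$ if it has exactly one literal in each track $t$, of the form
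\begin{equation}\label{e_literal}
z_{t,\varphi\omega}\qquad\text{or}\qquad-z_{t,\tau\varphi\omega},\qquad\text{with }\varphi\in\Phi.
\end{equation}
The permutation $\varphi$ and the sign may depend on $t$.

\begin{lemm}\label{l_random}
There is a family $\FF$ of centered conjunctions such that
\begin{enumerate}[\quad\rm (i)]
\item $\frac78CN\le|\FF|\le CN$;
\item no assignment satisfies more than $\frac54\rho CN$ members of $\FF$;
\item for $1\le s\le\lambda N$, any $s$ members involve more than $3ks/4$ variables.
\end{enumerate}
\end{lemm}

\begin{proof}
Create $C$ \textsl{slots} at each center $\omega$. Fill each slot with a conjunction by choosing $\varphi$ and the sign in~\eqref{e_literal} uniformly, independently for all slots and tracks.

Fix an assignment $z$. At the center $\omega$, the literal in track $t$ has expected value $(\Pi g_t)(\omega)$, where $g_t=\frac12(z_t-z_t\circ\tau)$. The function $g_t$ has mean zero and $|g_t|\le1$, so the mean of $|\Pi g_t|$ is at most $\lambda$. The probability that a conjunction at $\omega$ is true is at most $\rho+\frac12\sum_t|(\Pi g_t)(\omega)|$. Hence the expected fraction of true conjunctions is at most $\rho+k\lambda/2\le\frac98\rho$. By Hoeffding's inequality, the fraction exceeds $\frac54\rho$ with probability at most $\exp(-CN\rho^2/32)=e^{-2kN}$. As there are $2^{kN}$ assignments, (ii) holds with probability greater than $1/2$.

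Call a set $S$ of $s\le\lambda N$ slots \textsl{crowded} if its conjunctions involve at most $3ks/4$ variables. Reveal its $ks$ literals one at a time. Let $X$ count those whose variable has already appeared, and let $\kappa_i$ be the conditional probability that the $i$-th literal is counted. Let $Y_t$ be the set of all cells eventually used by $S$ in track $t$, and put $u_t=\frac12(1_{Y_t}+1_{Y_t}\circ\tau)$. If the $i$-th literal has center $\omega$ and track $t$, then $\kappa_i\le(\Pi u_t)(\omega)$. Let $U$ be the set of centers of $S$. Since $|U|,|Y_t|\le s$, every outcome satisfies
\[
\sum_i\kappa_i\le C\sum_t\sum_{\omega\in U}(\Pi u_t)(\omega)\le Ck\Bigl(\frac{s^2}{N}+\lambda s\Bigr)\le2Ck\lambda s.
\]
Take $\mu=1/(C\lambda)\ge1$. Successive conditioning, with $1+(\mu-1)\kappa_i\le e^{\mu\kappa_i}$, gives $\E[\mu^X\exp(-\mu\sum_i\kappa_i)]\le1$. Thus $\E\mu^X\le e^{2ks}$, and
\[
\Pr[S\text{ is crowded}]=\Pr[X\ge ks/4]\le(e^8C\lambda)^{17s}.
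\]

Join two slots when some cell can be reached through~\eqref{e_literal} from both of their centers. This graph is not random, and its degrees are at most $\Delta=4Cd^4=4C\lambda^{-16}$. A given slot lies in at most $(e\Delta)^s$ connected sets of size $s$. So it lies in a connected crowded set with probability at most
\[
\sum_{s\ge1}(4e^{137}C^{18}\lambda)^s\le1/99.
\]
Delete all slots lying in such sets. With probability at least $91/99$, at most one eighth of the slots are deleted. Some outcome therefore satisfies both (i) and (ii). It also satisfies (iii): the components of a crowded set involve disjoint sets of variables, so one of them is crowded.
\end{proof}

The next lemma is the argument of Grigoriev (2001) and Schoenebeck (2008) for systems of parity constraints.

\begin{lemm}\label{l_pseudo}
The function $F=\frac32\rho-\frac1{CN}\sum_{c\in\FF}c$ satisfies the hypotheses of Proposition~\ref{p_pattern}, with $m=kN$ and $\gamma=\rho/4$.
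\end{lemm}

\begin{proof}
By (ii), $F$ takes its values in $[0,1]$. For $S\subseteq\FF$, write the product of all the literals of all members of $S$ as $\sg(S)z_{V(S)}$, with $\sg(S)=\pm1$. Both $V$ and $\sg$ are homomorphisms for the symmetric difference. By (iii), if $1\le|S|\le\lambda N$, then more than $k|S|/2$ variables occur exactly once in $S$. So
\begin{equation}\label{e_boundary}
|V(S)|>k|S|/2\qquad\text{for }1\le|S|\le\lambda N.
\end{equation}
Call $T$ \textsl{derivable} if $T=V(S)$ for some $S$ with $|S|\le\lambda N/2$. By~\eqref{e_boundary} this $S$ is unique, and we set $\pE z_T=\sg(S)$. For all other $T$, set $\pE z_T=0$.

If $|T|,|T'|\le\delta m$ and $T\triangle T'$ is derivable from $S$, then~\eqref{e_boundary} yields $|S|\le4\delta N=\lambda N/4$. Among the sets of size at most $\delta m$, having a derivable symmetric difference is therefore an equivalence relation, and the signs multiply along it. The matrix $(\pE z_Tz_{T'})$ on these sets is then block diagonal, with blocks of the form $aa^\top$. This proves $\pE g^2\ge0$ for $\deg g\le\delta m$.

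A conjunction $c$ in $\FF$ is $\rho$ times the sum of the products of all subsets of its literals. By~\eqref{e_boundary}, no nonempty set of fewer than $k$ variables is derivable. Only the empty and the full product contribute, and $\pE c=2\rho$. Now (i) gives $\pE F\le\frac32\rho-\frac74\rho=-\rho/4$.
\end{proof}

Replace each variable $z_{t,\omega}$ by $h$ variables $\xi_{t,\omega,u}$, $u\in[h]$. A \textsl{shape} $\sigma$ specifies, for each track $t$, a permutation $\varphi_t=(\alpha_t,\beta_t)$ in $\Phi$, a sign, and an index $u_t\in[h]$. There are $\nu$ shapes. The conjunction $c_{\sigma,\omega}$ has in track $t$ the literal
\begin{equation}\label{e_shape}
\xi_{t,\varphi_t\omega,u_t}\qquad\text{or}\qquad-\xi_{t,\tau\varphi_t\omega,u_t},
\end{equation}
according to the sign. Let $\CC(p,q,\tau)$ be the family of all $\nu N$ conjunctions $c_{\sigma,\omega}$. Each variable occurs in at most $\nu$ of them.

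We say that an order polytope $P$ \textsl{simulates} $\CC=\CC(p,q,\tau)$ if there are affine functions $\ell_c$, for $c\in\CC$, and an affine function $\pi$, the \textsl{penalty}, satisfying two conditions.

\medskip
\noindent\textbf{Condition S1}: For each assignment $\xi$ there is a point $x^\xi$ of $P$ with $\pi(x^\xi)=0$ and $\ell_c(x^\xi)=c(\xi)$ for all $c$.

\medskip
\noindent\textbf{Condition S2}: For each vertex $x$ of $P$ there is an assignment $\xi$ with $\sum_c\max\{0,\ell_c(x)-c(\xi)\}\le\pi(x)$.

\medskip
\noindent The \textsl{weight} of the simulation is the sum of the absolute values of all coefficients of the linear parts of $\pi$ and the $\ell_c$.

\begin{theo}\label{th_sim}
If $P$ simulates $\CC(p,q,\tau)$ with weight $W$, and $\eps W\le pq$, then $\sxc_\eps(P)\ge2^{pq}$.
\end{theo}

\begin{proof}
For $y\in[h]^{[k]\times\Omega}$, the substitution $z=\xi[y]$ turns $\FF$ into a subfamily $\FF_y$ of $\CC$. (The members of $\FF$ are distinct by (iii).) Put
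\[
f_y=\tfrac32\rho CN-\sum_{c\in\FF_y}\ell_c+\pi.
\]
By Condition~S2 and Lemma~\ref{l_random}(ii), $f_y\ge\frac14\rho CN\ge N$ at all vertices of $P$. Hence $f_y\ge N-\eps W\ge0$ on any $\eps$-approximation $K$ of $P$. By Condition~S1, $f_y(x^\xi)=CN\cdot F(\xi[y])$. If $K$ has a semidefinite lift of size $r$, then Lemmas~\ref{l_fact} and~\ref{l_pseudo} and Proposition~\ref{p_pattern} give $r+1\ge\rho2^{kN}/24>2^N$.
\end{proof}

\section{The Lifts of the Partial Order Polytope}\label{s_po}

We represent a variable by a pair of elements, so that a single relation between two elements acts on a whole row or column of variables. Negation comes from the inequality $x_{ij}+x_{ji'}-x_{ii'}\le1$, in which $j$ is the second element of one pair and the first element of the other. Negation thus exchanges rows and columns. This is the reason for the permutation $\tau$.

\begin{prop}\label{p_po}
Let $\tau(i,j)=(j,i)$ and $n=(3kh+2\nu)p$. Then $\Pol{PO}{n}$ simulates $\CC(p,p,\tau)$ with weight $O(p^2)$.
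\end{prop}

\begin{proof}
For each $(t,u)\in[k]\times[h]$, take a \textsl{group} of $3p$ elements $i^0,i^1,i^2$, where $i\in[p]$. Within this group, attach
\[
\text{the pair }(i^0,j^1)\text{ to }\xi_{t,(i,j),u},\qquad\text{the pair }(j^1,i^2)\text{ to }-\xi_{t,(i,j),u}.
\]
For each shape $\sigma$, take $2p$ further elements $a_\sigma^-,a_\sigma^+$, where $a\in[p]$.

Consider the literal~\eqref{e_shape} of $c_{\sigma,(a,b)}$ in track $t$, and put $i=\alpha_ta$ and $j=\beta_tb$. If the sign is positive, the pair attached to the literal is $(i^0,j^1)$. If it is negative, the literal is $-\xi_{t,(j,i),u_t}$ and the pair is $(i^1,j^2)$. In both cases the first element of the pair depends only on $(\sigma,t,a)$, and the second only on $(\sigma,t,b)$. Call them $\mathrm{lo}(\sigma,t,a)$ and $\mathrm{up}(\sigma,t,b)$. The \textsl{links} are the $2k\nu p$ pairs
\[
\bigl(a_\sigma^-,\mathrm{lo}(\sigma,t,a)\bigr)\qquad\text{and}\qquad\bigl(\mathrm{up}(\sigma,t,b),b_\sigma^+\bigr).
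\]
Each conjunction uses $2k$ links, and each link is used by $p$ conjunctions. Define $\ell_c(x)=1-x_{a_\sigma^-b_\sigma^+}$ for $c=c_{\sigma,(a,b)}$, and
\[
\pi(x)=\nu\sum_{\text{groups}}\ \sum_{i,j}\bigl(1-x_{i^0j^1}-x_{j^1i^2}+x_{i^0i^2}\bigr)+p\sum_{\text{links }l}(1-x_l).
\]
The weight is $O(p^2)$.

\textsl{Condition S1.} Given $\xi$, form the directed graph whose arcs are the links and the pairs attached to the \emph{false} literals. Each arc goes up in the list of superscripts $-,0,1,2,+$. The transitive closure is therefore a partial order. Let $x^\xi$ be its characteristic vector.

A pair attached to a literal is in the closure only if it is an arc. No pair $(i^0,i^2)$ is in the closure, because a variable and its negation are not both false. Hence $\pi(x^\xi)=0$. A path from $a_\sigma^-$ to $b_\sigma^+$ enters one of the $k$ distinct groups $(t,u_t)$ at $\mathrm{lo}(\sigma,t,a)$. It stays in this group, and leaves it at $\mathrm{up}(\sigma,t,b)$. Such a path exists exactly when some literal of $c=c_{\sigma,(a,b)}$ is false. So $\ell_c(x^\xi)=c(\xi)$.

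\textsl{Condition S2.} Let $x$ be the characteristic vector of a partial order $R$. By transitivity, every bracket in $\pi(x)$ is nonnegative. Call a variable \textsl{undecided} if $R$ contains neither of its two attached pairs; its bracket is then at least $1$. Choose $\xi$ so that, for each other variable, the pair attached to its false literal is in $R$.

At most $\pi(x)$ conjunctions contain an undecided variable or use a link missing from $R$. Each of them contributes at most $1$ to the sum in Condition~S2. Any other conjunction $c=c_{\sigma,(a,b)}$ contributes $0$. Indeed, if $c(\xi)=0$, a false literal and its two links force $a_\sigma^-\mathrel{R}b_\sigma^+$, so that $\ell_c(x)=0$.
\end{proof}

By Theorem~\ref{th_sim} and monotonicity in $n$, we have $\sxc_\eps(\Pol{PO}{n})\ge2^{\Omega(n^2)}$ for all $\eps$ below an absolute constant. On the other hand, $\Pol{PO}{n}$ has at most $3^{n(n-1)/2}$ vertices, so it is the image of a simplex of this size. This proves Theorems~\ref{th_exact} and~\ref{th_approx} for partial orders.

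\section{Small Lifts of the Semiorder Polytope}\label{s_so_up}

A \textsl{layering} consists of a map $\lev:[n]\to\mathbb Z$ and a linear order $\lhd$ on $[n]$. It defines the relation
\begin{equation}\label{e_layer}
i\prec j\iff\lev(j)\ge\lev(i)+2,\ \text{ or }\ \bigl(\lev(j)=\lev(i)+1\text{ and }i\lhd j\bigr).
\end{equation}
This is the semiorder represented by any function $f$ whose integer part is $\lev$ and whose fractional part increases along $\lhd$. Every semiorder arises in this way. To see it, multiply a representation by a number slightly less than $1$, so that no difference of values equals $1$, and then perturb it to make the fractional parts distinct.

The network below sweeps several levels at once, in the order $\lhd$. A similar sweep is used in exact algorithms for bandwidth (Cygan and Pilipczuk, 2012). We interrupt the sweep at the levels that are small enough for their order to be stored.

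Given integers $0\le s\le n$ and $t\ge1$, call a level \textsl{thin} if it has at most $s$ elements, and \textsl{thick} otherwise. Let $Q(s,t)$ be the convex hull of the characteristic vectors of the semiorders that have a layering without $t+1$ consecutive thick levels.

\begin{lemm}\label{l_network}
$\xc(Q(s,t))\le n^{O(1)}(s!)^2(2t+8)^n$.
\end{lemm}

\begin{proof}
Merging consecutive empty levels does not alter~\eqref{e_layer}. So we may suppose that all elements have their level in $\{1,\dots,2n-1\}$.

A \textsl{checkpoint} is a triple $(l,X,Y)$, where $0\le l\le2n$, the sets $X$ and $Y$ are disjoint, $|Y|\le s$, and $Y$ comes with a linear order. Here $Y$ stands for level $l$, and $X$ for the union of the lower levels. The source is $(0,\varnothing,\varnothing)$ and the sink is $(2n,[n],\varnothing)$.

A \textsl{slab} consists of integers $l\ge0$ and $1\le b\le t+1$ with $l+b\le2n$, disjoint sets $X,Z_0,\dots,Z_b$ with $|Z_0|,|Z_b|\le s$, and linear orders on $Z_0$ and on $Z_b$. For each slab, create a private node for each subset $I$ of $Z=Z_0\cup\dots\cup Z_b$. Add an arc from the checkpoint $(l,X,Z_0)$ to the node $\varnothing$, and an arc from the node $Z$ to the checkpoint $(l+b,\,X\cup(Z\setminus Z_b),\,Z_b)$. For $j\in Z\setminus I$, add an arc from $I$ to $I\cup\{j\}$, provided that $I$ contains all predecessors of $j$ in the two given orders. If $j\in Z_a$ with $a\ge1$, label this arc with the characteristic vector of
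\[
\bigl\{(i,j):\ i\in X\cup Z_0\cup\dots\cup Z_{a-2}\cup(Z_{a-1}\cap I)\bigr\}.
\]
All other labels are zero. The network is acyclic. It has at most $(2n)^2(t+4)^n(s!)^2$ slabs, with at most $n2^n+2$ arcs each.

A source--sink path gives each element a level, without $t+1$ consecutive thick levels. It also linearly orders the set $Z$ of each slab it crosses. This set meets the union of the earlier ones exactly in $Z_0$, where the orders agree. Two linear orders that agree on their common elements have a common linear extension. By induction, all these orders extend to a single order $\lhd$. Each element $j$ belongs to $Z\setminus Z_0$ for exactly one slab of the path, and there its arc records exactly the pairs $(i,j)$ given by~\eqref{e_layer}. So the labels add up to the characteristic vector of a semiorder of the required kind.

Conversely, cutting a layering of the required kind at its thin levels produces such a path.
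\end{proof}

\begin{prop}\label{p_up}
For $n\ge2$ and $0<\eps\le1$,
\[
\xc(\Pol{SO}{n})\le n^{O(1)}(8\log n+40)^n,\qquad\xc_\eps(\Pol{SO}{n})\le n^{O(1)}(2/\eps+10)^n.
\]
\end{prop}

\begin{proof}
Take $s=\lfloor n/\log n\rfloor$ and $t=\lceil\log n\rceil$. Any layering has fewer than $\log n$ thick levels, so $Q(s,t)=\Pol{SO}{n}$. Since $s!\le n^s\le2^n$, the first bound follows.

For the second, take $s=0$ and $t=\lceil1/\eps\rceil$, and use a shifting argument as in Baker (1994). Given a layering and a residue $a$ modulo $t$, insert an empty level after each level congruent to $a$. The result is a vertex of $Q(0,t)$. The status of a pair $(i,j)$ changes only if $\lev(j)=\lev(i)+1$ and $\lev(i)\equiv a$. The average over $a$ is thus within $1/t$ of the original vertex in each coordinate. Hence $Q(0,t)+[-\eps,\eps]^{A_n}$ is an $\eps$-approximation of $\Pol{SO}{n}$. The cube adds fewer than $2n^2$ inequalities to the lift.
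\end{proof}

A \textsl{median semiorder} of a family of relations minimizes the total number of disagreements with them. This is a linear objective, so a shortest path in the network minimizes it.

\begin{coro}
A median semiorder of a family of relations on $[n]$ can be found in time $2^{O(n\log\log n)}$ times a polynomial in the size of the input.
\end{coro}

\section{The Lower Bound for the Semiorder Polytope}\label{s_so_low}

We now show that the base $\log n$ in Proposition~\ref{p_up} can at best be replaced by a fixed power of itself. An element will store $\Theta(\log\log n)$ variables in its integer part. Its fractional part will tie it to a batch of other elements. Grouping variables is a familiar device in lower bounds for exact algorithms (see Cygan et al., 2017).

\begin{prop}\label{p_so}
Let $p$ be large, $q=\lfloor(\log\log p)/(2kh)\rfloor$, and let $\tau$ be the identity. For some $n\le(d+4)p$, the polytope $\Pol{SO}{n}$ simulates $\CC(p,q,\tau)$.
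\end{prop}

\begin{proof}
Each row $\{i\}\times[q]$ of $\Omega$ carries $khq$ variables. We may thus view an assignment as a map $\xi:[p]\to[M]$, where $M=2^{khq}\le\sqrt{\log p}$. The conjunctions centered in row $a$ depend only on the values of $\xi$ at the rows $\alpha a$, of which there are at most $d$.

Split $[p]$ into $\lceil p/M\rceil$ \textsl{batches} of at most $M$ rows. For a batch $g$, let $U_g$ be the set of rows $\alpha a$ with $a\in g$. Then $|U_g|\le dM$ and $\sum_g|U_g|\le dp$. Put $L=M^{dM}$ and $\Lambda=2L$. List all maps from $U_g$ to $[M]$, with repetitions if needed, as $\eta_{g,1},\dots,\eta_{g,L}$. The elements are
\begin{itemize}
\item a \textsl{ruler} $r_1,\dots,r_J$, where $J=(2M+3)\Lambda+1$;
\item for each batch $g$, the \textsl{rungs} $w_{g,1},\dots,w_{g,2M+1}$;
\item for each batch $g$ and each $i\in U_g$, a \textsl{pointer} $v_{g,i}$.
\end{itemize}
Rungs and pointers are called \textsl{movable}. As $\log L=o(\log p)$, we have $J=o(p)$, and there are at most $(d+4)p$ elements for large $p$.

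We impose five conditions on a semiorder $\prec$, one after the other. Each sets to equality some linear inequalities valid on the face defined by the previous conditions. So each defines a face of $\Pol{SO}{n}$.

\medskip
\noindent\textbf{Condition F1}: $r_a\prec r_b$ if and only if $b-a\ge\Lambda$.

\medskip
This fixes some coordinates to $0$ or $1$. Let $f$ represent $\prec$, and write $f_a=f(r_a)$. Then $f_a<f_b$ whenever $a<b$. Indeed, if $b>\Lambda$ we have $f_a\le f_{b-\Lambda}+1<f_b$, and otherwise $f_a+1<f_{a+\Lambda}\le f_b+1$. The ruler elements below a movable element $v$ are therefore $r_1,\dots,r_a$, for some $a=\pos(v)$. On the face given by F1, and for $1\le a<J$, the indicator of $\pos(v)=a$ is the linear function $x_{r_av}-x_{r_{a+1}v}$. We say that $v$ has \textsl{height} $l$ and \textsl{phase} $s\in[L]$ if $\pos(v)=l\Lambda+2s$.

\medskip
\noindent\textbf{Condition F2}: The rung $w_{g,l}$ has height $l$ and some phase. For some $s\in[L]$, the pointer $v_{g,i}$ has height $2\eta_{g,s}(i)$ and phase $s$.

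\medskip
For each movable element, this says that a sum of indicators of distinct positions reaches its maximum $1$. On the resulting face, phases are linear functions. All permitted positions $a$ are even and satisfy $1\le a\le J-\Lambda-1$. If $\pos(v)=a$, then
\[
f_{a+\Lambda-1}\le f_a+1<f(v)\le f_{a+1}+1<f_{a+\Lambda+1}.
\]
Hence $v\prec v'$ implies $r_{a+\Lambda-1}\prec v'$, while $r_{a+\Lambda+1}\prec v'$ implies $v\prec v'$. By parity, any two movable elements satisfy
\[
\pos(v')-\pos(v)>\Lambda\ \Longrightarrow\ v\prec v'\ \Longrightarrow\ \pos(v')-\pos(v)\ge\Lambda.
\]
We record three consequences.
\begin{enumerate}[\quad(a)]
\item Movable elements of equal height are incomparable.
\item Movable elements whose heights differ by at least $2$ are comparable.
\item If two movable elements of consecutive heights are comparable, then the phase of the higher one is at least that of the lower one.
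\end{enumerate}

\noindent\textbf{Condition F3}: Always $w_{g,l}\prec w_{g,l+1}$. Two pointers $v_{g,i}$ and $v_{g',i}$ with the same row $i$ are incomparable.

\medskip
\noindent\textbf{Condition F4}: All rungs of a batch $g$ have the same phase $s_g$.

\medskip
\noindent\textbf{Condition F5}: Each pointer $v_{g,i}$ is comparable with exactly $2M$ rungs of the batch $g$.

\medskip
Condition~F3 fixes coordinates. By F3 and (c), the phase of $w_{g,l}$ is nondecreasing in $l$, so F4 defines a face. By (a), a pointer is comparable with at most $2M$ rungs of its batch, so F5 defines a face too. Let $\mathcal G$ be the final face.

Consider a vertex of $\mathcal G$. A pointer $v_{g,i}$ of height $l$ is comparable with both $w_{g,l-1}$ and $w_{g,l+1}$. By (c), its phase is $s_g$. By F2, its height is $2\eta_{g,s_g}(i)$. By F3 and (b), pointers with the same row have equal heights, since these heights are even. Consequently the maps $\eta_{g,s_g}$ are the restrictions of a single assignment $\xi$. For a conjunction $c$ centered in the batch $g$, let $\ell_c$ be the sum, over all $s$ such that $\eta_{g,s}$ satisfies $c$, of the linear function indicating $\pos(w_{g,1})=\Lambda+2s$. At our vertex, $\ell_c=c(\xi)$ for all $c$.

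Conversely, let $\xi$ be given. Choose $s_g$ so that $\eta_{g,s_g}$ is the restriction of $\xi$ to $U_g$. Give the movable elements of the batch $g$ the phase $s_g$ and the heights prescribed by F2. Put $\psi(r_a)=a$, and $\psi(v)=(l+1)\Lambda+2s$ for a movable element $v$ of height $l$ and phase $s$. The function $\psi/(\Lambda-\frac12)$ represents the semiorder in which $v\prec v'$ means $\psi(v')-\psi(v)\ge\Lambda$. In this semiorder the movable elements have the intended positions, and F1--F5 hold. Its characteristic vector is our point $x^\xi$.

Finally, take an affine function which vanishes on $\mathcal G$ and is positive at all other vertices of $\Pol{SO}{n}$. With a large enough multiple of it as the penalty, Conditions~S1 and~S2 hold.
\end{proof}

Apply Theorem~\ref{th_sim} with $\eps=0$, for which the weight is irrelevant, and with $p=\lfloor n/(d+4)\rfloor$. Note that $q$ tends to infinity with $p$. We obtain
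\[
\sxc(\Pol{SO}{n})\ge2^{pq}=2^{\Omega(n\log\log n)}.
\]
Together with Proposition~\ref{p_up}, this proves Theorem~\ref{th_exact} for semiorders.

\section{The Lifts of the Interval Order, Strict Weak Order and Linear Ordering Polytopes}\label{s_lo}

The upper bounds $2^{O(n)}$ for these three polytopes are those of Davis-Stober et al.\ (2018). It remains to prove $\sxc_\eps(P)\ge2^{\Omega(n)}$ for them and for $\Pol{SO}{n}$. We adapt the reduction from vertex cover to feedback arc set of Karp (1972).

\begin{prop}\label{p_lo}
For $n=2\nu pq$, each of the five order polytopes on $[n]$ simulates $\CC(p,q,\tau)$ with weight $O(pq)$.
\end{prop}

\begin{proof}
Take two elements $c^-$ and $c^+$ for each conjunction $c$. Two conjunctions \textsl{conflict} if they contain opposite literals; each conflicts with at most $k\nu$ others. Let
\[
\ell_c(x)=x_{c^-c^+},\qquad\pi(x)=\sum_{(b,c)}(1-x_{b^+c^-}),
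\]
where the sum runs over the ordered pairs of conflicting conjunctions. The weight is $O(pq)$.

Given $\xi$, list first the elements $c^+$ with $c$ false, then the $c^-$ with $c$ true, then the $c^+$ with $c$ true, and last the $c^-$ with $c$ false. Conflicting conjunctions are not both true, so this linear order meets Condition~S1.

Now let $x$ be the characteristic vector of any partial order, and let $S=\{c:\ell_c(x)=1\}$. If $b$ and $c$ in $S$ conflict, then one of the pairs $(b^+,c^-)$ and $(c^+,b^-)$ is missing, since the order has no cycle. Thus $S$ contains at most $\pi(x)$ conflicts. Remove one member of each conflict. The remaining conjunctions are all satisfied by one assignment, which gives Condition~S2.
\end{proof}

Theorem~\ref{th_sim}, with $p=q=\lfloor\sqrt{n/(2\nu)}\rfloor$, yields $\sxc_\eps(P)\ge2^{\Omega(n)}$ for all five polytopes and all $\eps$ below an absolute constant. With Section~\ref{s_po} and Propositions~\ref{p_up} and~\ref{p_so}, this completes the proofs of Theorems~\ref{th_exact} and~\ref{th_approx}.

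\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

arXiv:2612.35578 (2026). Exponential lower bounds for linear and semidefinite formulations and their approximations via bounded independence. Preprint.

Baker, B.~S. (1994). Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM}, 41, 153--180.

Block, H.~D., and Marschak, J. (1960). Random orderings and stochastic theories of responses. In \emph{Contributions to Probability and Statistics}, 97--132. Stanford University Press.

Cygan, M., Fomin, F.~V., Golovnev, A., Kulikov, A.~S., Mihajlin, I., Pachocki, J., and Soca{\l}a, A. (2017). Tight lower bounds on graph embedding problems. \emph{J. ACM}, 64(3).

Cygan, M., and Pilipczuk, M. (2012). Even faster exact bandwidth. \emph{ACM Trans. Algorithms}, 8(1).

Davis-Stober, C.~P., Doignon, J.-P., Fiorini, S., Glineur, F., and Regenwetter, M. (2018). Extended formulations for order polytopes through network flows. \emph{J. Math. Psych.}, 87, 1--10. Section numbers refer to arXiv:1710.02679.

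Doignon, J.-P., and Rexhep, S. (2016). Primary facets of order polytopes. \emph{J. Math. Psych.}, 75, 231--245.

Falmagne, J.-C. (1978). A representation theorem for finite random scale systems. \emph{J. Math. Psych.}, 18, 52--72.

Fiorini, S. (2003). A combinatorial study of partial order polytopes. \emph{European J. Combin.}, 24, 149--159.

Fiorini, S., Massar, S., Pokutta, S., Tiwary, H.~R., and de Wolf, R. (2015). Exponential lower bounds for polytopes in combinatorial optimization. \emph{J. ACM}, 62(2).

Friedman, J. (2008). A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.}, 195(910).

Gouveia, J., Parrilo, P.~A., and Thomas, R.~R. (2013). Lifts of convex sets and cone factorizations. \emph{Math. Oper. Res.}, 38, 248--264.

Grigoriev, D. (2001). Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity. \emph{Theoret. Comput. Sci.}, 259, 613--622.

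Kaibel, V., and Weltge, S. (2015). A short proof that the extension complexity of the correlation polytope grows exponentially. \emph{Discrete Comput. Geom.}, 53, 397--401.

Karp, R.~M. (1972). Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, 85--103. Plenum.

Kothari, P.~K., and Lin, A.~D. (2026). Exponential lower bounds on semidefinite programming relaxations for CSPs. arXiv:2612.02300.

Lee, J.~R., Raghavendra, P., and Steurer, D. (2015). Lower bounds on the size of semidefinite programming relaxations. In \emph{Proc. 47th STOC}, 567--576.

Maksimenko, A. (2017). Boolean quadric polytopes are faces of linear ordering polytopes. arXiv:1704.06170.

Regenwetter, M., and Marley, A.~A.~J. (2001). Random relations, random utilities, and random functions. \emph{J. Math. Psych.}, 45, 864--912.

Schoenebeck, G. (2008). Linear level Lasserre lower bounds for certain $k$-CSPs. In \emph{Proc. 49th FOCS}, 593--602.

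Yannakakis, M. (1991). Expressing combinatorial optimization problems by linear programs. \emph{J. Comput. System Sci.}, 43, 441--466.

\endgroup
\end{document}
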